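# Guaranteed Type-I Error Control in the Nonparametric Behrens-Fisher Problem with Dirichlet Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard tests for the Mann-Whitney effect $\theta=P(X<Y)+\frac12P(X=Y)$ have rejection probabilities that converge to the nominal level $\alpha$. This does not make them level-$\alpha$ tests. We show that the Brunner-Munzel test and the recent $C^2$-test exceed $\alpha$ at arbitrarily large sample sizes, and that the worst-case coverage of the $C^2$-interval tends to zero. We then prove a two-sample version of Gaffke's inequality. It concerns the Bayesian bootstrap with one unfavorable pseudo-observation of weight $s$ in each group. For $s=1$, bounded allocation ratios and all sufficiently large samples, this test has type-I error rate at most $\alpha$, with no remainder term. The required sample size does not depend on the distributions. Ties, extreme effects and polynomially small levels are all allowed. For continuous data, the critical weight is exactly $\max(m,n)/(m+n)$, where $m$ and $n$ are the sample sizes. The test is a nonrandomized rank test with the local power of the Brunner-Munzel test, and its compatible confidence intervals are range-preserving.

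**Keywords:** Mann-Whitney effect; Brunner-Munzel test; $C^2$-test; Bayesian bootstrap; Gaffke's inequality

## 1 Introduction

Two independent groups may differ in spread and shape although neither tends to larger values. The nonparametric Behrens-Fisher problem asks for a test of
$$\mathcal H_0:\ \theta=P(X<Y)+\tfrac12P(X=Y)=\tfrac12$$
that keeps its level in this situation, together with a confidence interval for $\theta$.

The established solutions studentize the Mann-Whitney statistic. They refer it to a $t$-distribution (Brunner and Munzel, 2000) or to its permutation distribution (Neubert and Brunner, 2007; Pauly et al., 2016). Schüürhuis, Konietschke and Brunner (2025) proposed the $C^2$-test, which has compatible range-preserving intervals and performed well in their simulations at small levels. They left its undercoverage at extreme effects as an open problem. All these methods rest on limit theorems, which do not say from which side the nominal level is approached.

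Distribution-free guarantees are available from worst-case bounds (Birnbaum and McCarty, 1958) or from random pairing (Schlag, 2008), at a cost in efficiency. For a single bounded mean this cost can be avoided (Romano and Wolf, 2000). A particularly simple method is due to Gaffke (2005): add the least favorable value to the sample and average with Dirichlet weights. Vlassis and Thomas (2026) proved his conjecture that this gives a valid p-value, and Ming et al. (2026) established its efficiency.

The corresponding two-sample procedure is the imprecise Dirichlet process test of Benavoli et al. (2015), an extension of Rubin's (1981) Bayesian bootstrap. It was proposed on Bayesian grounds, and we have found no result bounding its size by $\alpha$. The one-sample theorem does not apply, because $\theta$ is bilinear in the two distributions and neither the hypothesis nor the alternative is convex.

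We prove such a bound for all sufficiently large samples, uniformly over the distributions, and determine the prior weight that it needs. The central step is an inequality showing that discreteness, skewness and the interaction of the two samples together never cost more than one pseudo-observation in the smaller group. We do not obtain the bound at every sample size, and we do not compute the sample size from which it holds.

Section 2 gives a data example. Sections 3 and 4 introduce the model and the tests. Section 5 states the results on type-I error rate, power and coverage. Section 6 returns to the example and Section 7 discusses limitations. Proofs are in the Appendix.

## 2 Data Example

Consider two artificial data sets with 15 observations per group and no ties.

| Data set | Pairs with $X_i>Y_j$ | $\hat\theta$ | Lower limit of the 95% $C^2$-interval |
|---|---|---|---|
| I | 0 of 225 | 1 | 0.796 |
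| II | 1 of 225 | 0.996 | 0.975 |

Data set II gives weaker evidence for a large effect, yet its lower limit is much higher. Its variance estimate is almost zero and makes no allowance for a rare unfavorable outcome that was not sampled.

## 3 Notation and Nonparametric Model

### 3.1 The Mann-Whitney Effect

Let $X_1,\dots,X_m\sim F$ and $Y_1,\dots,Y_n\sim G$ be independent, with $F$ and $G$ arbitrary. We assume $\rho=m/n\le1$. This is no restriction, since the groups can be exchanged and the scale reversed. Put
$$h(x,y)=\mathbb 1\{x<y\}+\tfrac12\mathbb 1\{x=y\},\qquad h_{ij}=h(X_i,Y_j),\qquad \hat\theta=\frac1{mn}\sum_{i,j}h_{ij}.$$
The population placements are $r_1(x)=Eh(x,Y)$ and $r_2(y)=Eh(X,y)$. With $a=r_1-\theta$ and $b=r_2-\theta$, define $d$ by
$$h(x,y)=\theta+a(x)+b(y)+d(x,y).$$
Let $X',Y'$ be independent copies of $X,Y$, and put $\Delta a=a(X)-a(X')$ and $\Delta b=b(Y)-b(Y')$. We use the quantities
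$$v=Ea^2+\rho Eb^2,\qquad \sigma^2=mv,\qquad \mu=Ea^3+\rho^2Eb^3,\qquad \nu=\rho E[abh],$$
and, when $v>0$,
$$\gamma=\frac{\mu+4\nu}{v},\qquad \ell=\frac{E|\Delta a|^3+\rho^2E|\Delta b|^3}{2v}\le1 .$$
Here $\sigma^2$ is the leading term of the variance of $m\hat\theta$. The number $\ell$ is a weighted mean of the steps by which one observation changes $m\hat\theta$.

### 3.2 Estimators

For a hypothesized value $\theta_0\in[0,1]$, let
$$A_i=\frac1n\sum_j(h_{ij}-\theta_0),\qquad B_j=\frac1n\sum_i(h_{ij}-\theta_0),\qquad T=m(\hat\theta-\theta_0),$$
$$V^2=\sum_iA_i^2+\sum_jB_j^2,\qquad \hat\mu=\sum_iA_i^3+\sum_jB_j^3,\qquad \hat\nu=\frac1n\sum_{i,j}A_iB_j(h_{ij}-\theta_0).$$
If $\theta_0=\theta$, the last three estimate $\sigma^2$, $m\mu$ and $m\nu$. We always have $|\mu|,|\nu|\le v$ and $|\hat\mu|,|\hat\nu|\le V^2$.

## 4 Tests for the Nonparametric Behrens-Fisher Problem

Throughout, $\alpha$ is a one-sided level, $z=\Phi^{-1}(1-\alpha)$, and $\varphi=\Phi'$. We describe tests against $\theta>\theta_0$. Changing the signs of all observations replaces $\theta$ by $1-\theta$ and gives the other direction. The two-sided test has nominal level $2\alpha$.

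### 4.1 The Brunner-Munzel Test and the $C^2$-Test

The Brunner-Munzel test compares $(\hat\theta-\theta_0)/\hat\sigma_{DL}$ with a Satterthwaite $t$-quantile. Here $\hat\sigma^2_{DL}$ is the estimator of $\operatorname{Var}\hat\theta$ of DeLong et al. (1988). The $C^2$-test uses the unbiased variance estimator $\hat\sigma_N^2$ of Brunner and Konietschke. It rejects if $\hat\theta>\theta_0$ and
$$C^2=\frac{\hat\theta(1-\hat\theta)}{\hat\sigma_N^2}\cdot\frac{(\hat\theta-\theta_0)^2}{\theta_0(1-\theta_0)}>z^2 .$$

### 4.2 The Dirichlet Test

Let $(D_0,\dots,D_m)$ and $(D'_0,\dots,D'_n)$ be independent Dirichlet$(s,1,\dots,1)$ vectors. Write $P^*$ for probability given the data, and define
$$K_s(\theta_0)=P^*\Big(\sum_{i=1}^m\sum_{j=1}^nD_iD'_jh_{ij}\le\theta_0\Big).\tag{1}$$
The weights $D_0$ and $D'_0$ belong to pseudo-observations $X_0=+\infty$ and $Y_0=-\infty$, for which $h=0$. The **Dirichlet test** rejects if $K_s(\theta_0)\le\alpha$. It is the test of Benavoli et al. (2015) with prior strength $s$ and ties counted as one half.

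The compatible lower confidence limit is
$$\theta_L=\inf\{\theta_0:K_s(\theta_0)>\alpha\}.$$
The upper limit $\theta_U$ is one minus the lower limit for the sign-changed data. Both lie in $[0,1]$ and are nondecreasing in every $h_{ij}$. Separated samples need no special rule.

## 5 Main Results

### 5.1 Type-I Error Rate

**Theorem 1.** *For every $\varepsilon\in(0,\frac12)$ there is an $m_0$, depending only on $\varepsilon$, with the following property. Let $n\ge m\ge m_0$, $\ m^{-1/\varepsilon}\le\alpha\le0.4$, $\ \varepsilon\le\theta_0\le1$, $\ s\le1/\varepsilon$, and*
$$s\Big(1+\frac mn\Big)\ge1+\varepsilon.\tag{2}$$
*Then*
$$P\{K_s(\theta_0)\le\alpha\}\le\alpha$$
*for all $F,G$ with $\theta\le\theta_0$, in each of the following cases:*

- *(a) $s\ge1$;*
- *(b) $m=n$;*
- *(c) $P(X=Y)=0$ and $\theta_0\le1-\varepsilon$.*

Cases (a) and (b) make no assumption on $F$ and $G$. They include almost constant ordinal data and effects arbitrarily close to one, where $\hat\theta$ need not be approximately normal. The weight $s=1$ covers every bounded allocation ratio, and any fixed $s>1$ covers all ratios.

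Condition (2) is sharp, and the tests of Section 4.1 do not have the property in Theorem 1.

**Theorem 2.** *Let $F$ be uniform on $(-2,-1)\cup(1,2)$ and $G$ uniform on $(-1,1)$, so that $\theta=\frac12$. Fix $\alpha\in(0,0.4]$ and $\varepsilon\in(0,\frac12)$. There are infinitely many $m$ such that, for every $n\ge m$, each of the following tests rejects $\theta_0=\frac12$ with probability greater than $\alpha$:*

- *the Dirichlet test with any $s\ge0$ satisfying $s(1+m/n)\le1-\varepsilon$;*
- *the Brunner-Munzel test;*
- *the $C^2$-test.*

*Their two-sided versions reject with probability greater than $2\alpha$.*

For continuous data the critical prior strength is therefore
$$s^*=\frac{\max(m,n)}{m+n}.$$
The value $\sqrt2-1$ suggested by Benavoli et al. (2015) lies below $s^*$ for every design.

To see where (2) comes from, suppose that $\theta=\theta_0$ and that $v$ is not very small. The proof shows that
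$$P\{K_s(\theta)\le\alpha\}\le\alpha-\frac{\varphi(z)}{\sigma}\Big\{s\theta(1+\rho)+\frac\gamma2-\frac\ell2-o(1)\Big\}.\tag{3}$$
The three terms represent the pseudo-observations, skewness including the interaction of the samples, and discreteness. Lemma A1 gives, for all $F$ and $G$,
$$\ell\le\gamma+2\theta.\tag{4}$$
Hence the braces in (3) contain at least $\theta\{s(1+\rho)-1\}-o(1)$.

The same proof gives a test in closed form. It also covers generalized pairwise comparisons (Buyse, 2010), whose kernels need not come from an ordering.

**Proposition 3.** *Let $\rho\ge\varepsilon$, $\ m^{-1/\varepsilon}\le\alpha\le0.4$, $\ \theta=\theta_0\ge\varepsilon$ and $m\ge m_0(\varepsilon)$.*

*(i) If $P(X=Y)=0$ and $\theta\le1-\varepsilon$, the event*
$$T\ \ge\ zV-\frac{(2z^2+1)\hat\mu+6(z^2+1)\hat\nu}{6V^2}+\frac12+\varepsilon$$
*has probability at most $\alpha$.*

*(ii) Let $h$ be any measurable kernel with values in $[0,1]$, on arbitrary sample spaces. If $v\ge\varepsilon$, then $P\{K_2(\theta)\le\alpha\}\le\alpha$.*

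### 5.2 Power

**Proposition 4.** *Fix $\alpha\in(0,0.4]$, $s\ge 0$ and $\varepsilon>0$. There is a constant $C$ such that every data set with $m\hat\sigma_{DL}^2\ge\varepsilon$ satisfies*
$$|\theta_L-(\hat\theta-z\hat\sigma_{DL})|\le\frac Cm,\qquad|\theta_U-(\hat\theta+z\hat\sigma_{DL})|\le\frac Cm .$$

Thus, when $v$ stays away from zero, the Dirichlet and Brunner-Munzel procedures have the same limiting local power. The ratio of their interval lengths tends to one.

### 5.3 Coverage

**Corollary 5.** *Let $s=1$, $\rho\ge\varepsilon$, $\ m\ge m_0(\varepsilon)$ and $m^{-1/\varepsilon}\le\alpha\le0.4$. Then*
$$P(\theta<\theta_L)\le\alpha\quad\text{if }\theta\ge\varepsilon,\qquad P(\theta>\theta_U)\le\alpha\quad\text{if }\theta\le1-\varepsilon.$$
*If lower limits $\le\varepsilon$ are rounded to $0$ and upper limits $\ge1-\varepsilon$ to $1$, the coverage is at least $1-2\alpha$ for all $F$ and $G$.*

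The lower limit is therefore valid however close $\theta$ is to one. This is the limit needed to demonstrate a large effect or a high diagnostic accuracy. The $C^2$-limit behaves very differently.

**Proposition 6.** *Let $m=n\to\infty$ and fix $\alpha\in(0,\frac12)$. There are continuous $F_m,G_m$ with $\theta\to1$ for which the lower $C^2$-limit exceeds $\theta$ with probability tending to one.*

## 6 Analysis of the Example

For data set I and $s=1$, the sum in (1) is a product of two independent Beta$(15,1)$ variables. Hence
$$K_1(\theta_0)=\theta_0^{15}(1-15\log\theta_0).$$
The two-sided p-value for $\theta=\frac12$ is $0.0007$, and the nominal 95% interval is $[0.690,1]$. By monotonicity, the lower limit for data set II is smaller still. The reversal seen in Section 2 cannot occur.

## 7 Discussion and Outlook

In large samples, one unfavorable pseudo-observation per group turns the Bayesian bootstrap into a level-$\alpha$ test for the nonparametric Behrens-Fisher problem, at no first-order cost in power. The threshold $s^*$ has a simple meaning: the two pseudo-observations together must shift the posterior as much as one full observation in the smaller group.

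The main limitation is that $m_0$ is not computed. The proof would give a very large value, so Theorem 1 does not certify the test at the sample sizes of Section 6. Lower limits for effects tending to zero are covered only through the rounding in Corollary 5. The case $s=1$ with $m/n\to0$ is also excluded. We conjecture that $K_1$ is a valid p-value for all $m$, $n$ and $\theta_0$, but we have not proved this. Paired data and several samples are further natural questions.

## Appendix

### A.1 Conventions and Cited Results

Constants $c,C>0$ may depend on $\varepsilon$ and on an auxiliary fixed $\eta\in(0,1)$. They do not depend on $m,n,s,\alpha,\theta_0,F,G$, where $s\le1/\varepsilon$ and $m^{-1/\varepsilon}\le\alpha\le0.4$. In particular, $0.25\le z\le C\sqrt{\log m}$. We take $m$ large throughout.

A quantity is *negligible* if it is $O(m^{-k})$ for every $k$. The symbol $\tilde O(y)$ denotes a bound $C(\log m)^Cy$. For random quantities, such a bound may fail on an event of negligible probability.

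Let $p=\lceil\log^2m\rceil$. Let the $Z_k$ be independent and centered. Let $q_{ij}=q_{ij}(U_i,U'_j)$ be functions of independent variables that are *degenerate*, that is, centered in each argument. Symmetrization and the Khintchine-Bonami inequalities (de la Peña and Giné, 1999) give
$$\Big\|\sum Z_k\Big\|_p\le2\sqrt p\,\Big\|\Big(\sum Z_k^2\Big)^{1/2}\Big\|_p,\qquad\Big\|\sum q_{ij}\Big\|_p\le4p\,\Big\|\Big(\sum q_{ij}^2\Big)^{1/2}\Big\|_p.\tag{5}$$
We combine these with $\|(\sum Z_k^2)^{1/2}\|_p^2\le\sum\|Z_k\|_p^2$ and $P(|Z|>e\|Z\|_p)\le e^{-p}$. The last probability is negligible.

We use two further results.

**(VT)** (Vlassis and Thomas, 2026.) Let $\xi_k\ge-\theta$ be finitely many independent centered variables, where $\theta>0$. Let $E,E_1,E_2,\dots$ be independent unit exponentials, independent of the $\xi_k$. Then $P(\sum\xi_kE_k\le\theta E\mid\xi)$ is a valid p-value.

**(GV)** (Graham and Vaaler, 1981.) Let $\psi(y)=e^{-\tau y}\mathbb 1\{y\ge0\}$ and $k=2\pi/\Omega$, where $\tau,\Omega>0$. There are continuous integrable functions $\psi_-\le\psi\le\psi_+$ whose Fourier transforms vanish outside $[-\Omega,\Omega]$, with
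$$\int\psi_+=\frac{k}{1-e^{-\tau k}},\qquad\int\psi_-=\frac{k}{e^{\tau k}-1}.$$

One-sided smoothing of this kind goes back to Prawitz (1972), and the half-step term for lattice laws to Esseen (1945). The skewness terms below are two-sample analogues of those in Helmers (1991) and Weng (1989). For first-order moderate deviations, see Chang et al. (2016).

### A.2 Inequalities for the Placements

For a complex variable write $\operatorname{Var}Z=E|Z-EZ|^2$. If $\xi'$ is an independent copy of $\xi$, then
$$\operatorname{Var}e^{i\omega\xi}=1-|Ee^{i\omega\xi}|^2=E\{1-\cos\omega(\xi-\xi')\}.$$

**Lemma A1.** *The following hold, with $v>0$ wherever $\ell$ appears.*

1. *$\ell\le\gamma+2\theta$.*
2. *$Ed^2\le\sqrt v$.*
3. *$m\operatorname{Var}e^{i\omega a}+n\operatorname{Var}e^{i\omega\rho b}\ge\sigma^2\omega^2(1-|\omega|\ell/2\pi)_+^2$ for all real $\omega$.*

*For an arbitrary kernel with values in $[0,1]$, part 3 still holds, and $\ell\le\gamma+2\theta(2+\rho)$.*

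*Proof.* **Part 1.** For $x,y\ge0$ we have $|x-y|^3=(x-y)^2\{x+y-2\min(x,y)\}$. Applying this to the placements gives
$$\ell v=\mu+2\theta(Ea^2+\rho^2Eb^2)-M_1-\rho^2M_2,\tag{6}$$
where
$$M_1=E[(\Delta a)^2\min\{r_1(X),r_1(X')\}],\qquad M_2=E[(\Delta b)^2\min\{r_2(Y),r_2(Y')\}].$$
Since $\rho\le1$, it suffices to prove $-4\nu\le M_1+\rho^2M_2$.

Because $a$ and $b$ are centered,
$$4E[abh]=E\big[\Delta a\,\Delta b\,\{h(X,Y)-h(X,Y')-h(X',Y)+h(X',Y')\}\big].$$
The integrand is symmetric in $X,X'$ and in $Y,Y'$. Order these pairs as $x_1\le x_2$ and $y_1\le y_2$. As $a$ decreases and $b$ increases, the integrand equals $|\Delta a||\Delta b|J$ with
$$J=h(x_1,y_2)-h(x_1,y_1)-h(x_2,y_2)+h(x_2,y_1).$$
The first of these four values is the largest, and the last is nonnegative. Hence $-J\le\min\{h(x_2,y_2),h(x_1,y_1)\}$, and
$$-4\nu\le\tfrac12E[(\Delta a)^2h(x_2,y_2)]+\tfrac12\rho^2E[(\Delta b)^2h(x_1,y_1)].$$
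Now $h(x_2,y_2)\le h(x_2,Y)+h(x_2,Y')$, whose mean given $X,X'$ is $2\min\{r_1(X),r_1(X')\}$. So the first term is at most $M_1$. In the same way, the second is at most $\rho^2M_2$.

**Part 2.** Given $X,X'$, the difference $h(X,y)-h(X',y)$ has the same sign for all $y$. Thus
$$Ed^2\le\tfrac12E\{h(X,Y)-h(X',Y)\}^2\le\tfrac12E|\Delta a|\le\sqrt v .$$

**Part 3.** The inequality $\sin y\ge y(1-y/\pi)$ on $[0,\pi]$ gives $1-\cos x\ge\frac12x^2(1-|x|/2\pi)_+^2$. Apply this to $\omega\Delta a$ and $\omega\rho\Delta b$. The weights $(\Delta a)^2/2v$ and $\rho(\Delta b)^2/2v$ have total mass one, and under them the steps $|\Delta a|$ and $\rho|\Delta b|$ have mean $\ell$. Jensen's inequality proves the claim.

**General kernels.** Part 3 and (6) do not use monotonicity. Under the probability measure $h\,dF\,dG/\theta$, both $1/r_1$ and $1/r_2$ have mean at most $1/\theta$. Jensen's inequality for the logarithm then gives the known bound $E[r_1r_2h]\ge\theta^3$ (Atkinson et al., 1960). Therefore
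$$E[abh]=E[r_1r_2h]-\theta^3-\theta(Ea^2+Eb^2)\ge-\theta(Ea^2+Eb^2).$$
By (6),
$$(\ell-\gamma)v\le2\theta\{(1+2\rho)Ea^2+\rho(2+\rho)Eb^2\}\le2\theta(2+\rho)v.\qquad\square$$

### A.3 A Tail Expansion Without Smoothness Assumptions

Consider at most $m+1$ variables $U_i$ and at most $n+1$ variables $U'_j$, all independent. Let $W=S+Q$, where
$$S=\sum_i\xi_i(U_i)+\sum_j\zeta_j(U'_j),\qquad Q=\sum_{i,j}q_{ij}(U_i,U'_j).$$
The $\xi_i,\zeta_j$ are centered and the $q_{ij}$ are degenerate. Assume
$$|\xi_i|\le Cu_i,\qquad|\zeta_j|\le C\rho u'_j,\qquad|q_{ij}|\le Cu_iu'_j/n,$$
where $u_i=u_i(U_i)\ge1$ and $u'_j=u'_j(U'_j)\ge1$ satisfy $Ee^{u_i/2},Ee^{u'_j/2}\le C$. Put
$$\sigma_W^2=\operatorname{Var}S,\qquad\Gamma=ES^3+6\sum_{i,j}E[\xi_i\zeta_jq_{ij}].$$
Note that $\sigma_W^2$ and $\Gamma$ are $O(m)$.

**Lemma A2.** *Suppose that $\sigma_W^2\ge m/\log^{22}m$ and that, for some $\Omega\in[1,C]$,*
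$$\sum_i\operatorname{Var}e^{i\omega\xi_i}+\sum_j\operatorname{Var}e^{i\omega\zeta_j}\ge c\,\sigma_W^2\omega^2\qquad(|\omega|\le\Omega).\tag{7}$$
*Then, for $0.1\le x\le C\sqrt{\log m}$,*
$$\Big|P(W\ge x\sigma_W)-\Phi(-x)-\frac{\Gamma(x^2-1)\varphi(x)}{6\sigma_W^3}\Big|\le\Big\{\frac\pi\Omega+\tilde O(m^{-1/2})\Big\}\frac{\varphi(x)}{\sigma_W}.$$
*The same bound holds for $P(W>x\sigma_W)$.*

*Proof.* Put $t=x\sigma_W$, $\ \tau=x/\sigma_W$ and $M=e^{x^2/2}\le m^C$. For complex $w=\tilde O(m^{-1/2})$, Taylor expansion of each factor gives
$$Ee^{wS}=e^{w^2\sigma_W^2/2}\{1+w^3ES^3/6+\tilde O(1/m)\}.$$
Degeneracy gives $E[q_{ij}e^{w(\xi_i+\zeta_j)}]=E[q_{ij}(e^{w\xi_i}-1)(e^{w\zeta_j}-1)]$. Hence
$$E[Qe^{wS}]=Ee^{wS}\,\Big\{w^2\sum E[\xi_i\zeta_jq_{ij}]+\tilde O(m^{-1/2})\Big\}.$$
In particular, $Ee^{\tau S}\le2M$ and $Ee^{2\tau S}\le2M^4$. Also $Q=\tilde O(1)$ by (5), and $EQ^4\le C$. By Hölder's inequality, events of negligible probability contribute negligibly to the expectations below.

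Let $w=\tau+i\omega$. We claim that, for $|\omega|\le\Omega$,
$$\chi(\omega):=E[e^{\tau S}(1+\tau Q)e^{i\omega W}]=e^{w^2\sigma_W^2/2}(1+w^3\Gamma/6)+\tilde O(M/m).\tag{8}$$

*Low frequencies.* For $|\omega|\le(\log^2m)/\sigma_W$, we have $(1+\tau Q)e^{i\omega Q}=1+wQ+\tilde O(1/m)$. The two expansions above then give (8).

*High frequencies.* For the remaining $\omega$, the main term in (8) is negligible, and we show that $\chi(\omega)$ is too. Suppose the first sum in (7) is at least half of the total.

Tilt the law of each $U_i$ by $e^{\tau\xi_i}$, and let $\tilde E$ denote integration over the $U_i$ under these laws. Each density is $1+O(\tau u_ie^{C\tau u_i})$. So tilting changes the first sum in (7) by $O(m\tau\omega^2)=o(\sigma_W^2\omega^2)$.

Now fix the $U'_j$ and write $Q=\sum_ig_i(U_i)$, where $g_i=\sum_jq_{ij}$. By (5) and Minkowski's inequality, $\sum_i\tilde Eg_i^2=\tilde O(\rho)$. Replacing $\xi_i$ by $\xi_i+g_i$ therefore changes the square root of the tilted sum of variances by $\tilde O(|\omega|)$. Outside an event of negligible probability,
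$$\sum_i\big\{1-|\tilde Ee^{i\omega(\xi_i+g_i)}|^2\big\}\ge\tfrac c4\sigma_W^2\omega^2\ge\tfrac c4\log^4m.$$
Thus the product of these characteristic functions is negligible, even with one factor omitted. The quantity $\tilde E[(1+\tau Q)e^{i\omega W}]$ is a combination of such products. Its coefficients have total modulus at most $1+\tau\sum_i\tilde E|g_i|=\tilde O(1)$. Integrating over the $U'_j$ shows that $\chi(\omega)$ is negligible.

If the second sum in (7) is the larger, exchange the samples. The functions $g'_j=\sum_iq_{ij}$ also satisfy $\sum_j\tilde Eg_j'^2=\tilde O(\rho)$ and $\sum_j\tilde E|g'_j|=\tilde O(\sqrt m)$. This proves (8).

*Smoothing.* With $\psi$ as in (GV),
$$e^{\tau t}P(W\ge t)=E[e^{\tau W}\psi(W-t)]=E[e^{\tau S}(1+\tau Q)\psi(W-t)]+\tilde O(M/m).$$
Outside an event of negligible probability, $1+\tau Q\ge0$. Also $\sup|\psi_\pm|=O(1/\tau)$, and $\psi_-(0)\le0$ by continuity. Up to $\tilde O(\varphi(x)/m)$, both tail probabilities therefore lie between the two numbers
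$$\frac1{2\pi}\int_{-\Omega}^{\Omega}\hat\psi_\pm(\omega)\,\chi(\omega)\,e^{-wt}\,d\omega,$$
where $\hat\psi(\omega)=\int\psi(y)e^{-i\omega y}dy=1/w$. By (GV), $|\hat\psi_\pm-1/w|\le\pi/\Omega+O(\tau)$.

Insert (8). Its remainder contributes $\tilde O(\varphi(x)/m)$, because $\int_{-\Omega}^\Omega|\hat\psi_\pm|=O(\log m)$. For the main term, note that
$$e^{w^2\sigma_W^2/2-wt}=e^{-x^2/2}e^{-\sigma_W^2\omega^2/2}.$$
The part $1/w$ of $\hat\psi_\pm$ gives $\Phi(-x)+\Gamma(x^2-1)\varphi(x)/(6\sigma_W^3)$, up to a negligible term. The rest is at most $\{\pi/\Omega+\tilde O(m^{-1/2})\}\varphi(x)/\sigma_W$ in modulus. $\square$

### A.4 The Sampling Distribution and the Dirichlet Quantile

The next two lemmas hold for every kernel with values in $[0,1]$. Write $a_i=a(X_i)$, $b_j=b(Y_j)$ and $d_{ij}=d(X_i,Y_j)$.

**Lemma A3.** *Let $\theta_0=\theta$ and $v\ge\log^{-20}m$. Then $V^2-\sigma^2$, $\ \hat\mu-m\mu$ and $\hat\nu-m\nu$ are $\tilde O(\sqrt m)$. Moreover, for every number $\beta$ with $|\beta|\le\log^2m$,*
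$$\Big|P(T\ge zV+\beta)-\alpha-\frac{\varphi(z)}\sigma(\beta_0-\beta)\Big|\le\Big(\frac\ell2+\eta\Big)\frac{\varphi(z)}\sigma,$$
*where*
$$\beta_0=-\frac{(2z^2+1)\mu+6(z^2+1)\nu}{6v}.$$

*Proof.* We have $A_i=a_i+e_i$ and $B_j=\rho b_j+e'_j$, with
$$e_i=\frac1n\sum_j(b_j+d_{ij}),\qquad e'_j=\frac1n\sum_i(a_i+d_{ij}).$$
By (5), $\sum e_i^2+\sum e_j'^2=\tilde O(1)$. The matrix with entries $(h_{ij}-\theta)/n$ has operator norm at most one. Replacing $A_i,B_j$ by $a_i,\rho b_j$ therefore changes $\hat\mu$ and $\hat\nu$ by $\tilde O(\sqrt m)$. The resulting statistics have means $m\mu$ and $m\nu$. By their Hoeffding decompositions and (5), they deviate from these means by $\tilde O(\sqrt m)$.

The cross terms in $V^2$ add up to
$$\frac2n\sum_{i,j}\{a_i(b_j+d_{ij})+\rho b_j(a_i+d_{ij})\}.$$
The degenerate part of this sum is $\tilde O(1)$. Put $\tilde a(y)=E[a(X)d(X,y)]$ and $\tilde b(x)=E[b(Y)d(x,Y)]$. Then $V^2=\sigma^2+\Lambda+\tilde O(1)$, where
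$$\Lambda=\sum_i\{a_i^2-Ea^2+2\rho\tilde b(X_i)\}+\sum_j\{\rho^2(b_j^2-Eb^2)+2\rho\tilde a(Y_j)\}=\tilde O(\sqrt m).$$
Consequently, $V=\sigma+\Lambda/(2\sigma)+\tilde O(m^{-1/2})$.

We apply Lemma A2 to $W=T-z\Lambda/(2\sigma)$, using
$$T=\sum a_i+\rho\sum b_j+\frac1n\sum d_{ij}.$$
The linear part of $T$ has covariance $m(\mu+4\nu)=\gamma\sigma^2$ with $\Lambda$. Hence
$$\sigma_W=\sigma-z\gamma/2+\tilde O(m^{-1/2}),\qquad\Gamma=m(\mu+6\nu)+\tilde O(\sqrt m).$$
By part 3 of Lemma A1, the linear terms of $T$ satisfy (7) with $\Omega=2\pi/(\ell+\eta)$. Adding those of $-z\Lambda/(2\sigma)$ changes the square root of the left side of (7) by $\tilde O(|\omega|)$. So (7) holds for $W$ too.

Outside an event of negligible probability, $T\ge zV+\beta$ is equivalent to
$$W/\sigma_W\ge z+(\beta+z^2\gamma/2)/\sigma+\tilde O(1/m).$$
Lemma A2 and a Taylor expansion at $z$ give the assertion, since
$$\frac{(z^2-1)(\mu+6\nu)}{6v}-\frac{z^2\gamma}2=\beta_0.\qquad\square$$

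Represent the Dirichlet vectors by independent gamma variables $E_i$ and $E'_j$. These have shape $s$ for index $0$ and shape $1$ otherwise. Set $h_{ij}=0$ if $i=0$ or $j=0$. Then $K_s(\theta_0)=P^*(T^*\le0)$, where
$$T^*=\frac1n\sum_{i=0}^m\sum_{j=0}^n(h_{ij}-\theta_0)E_iE'_j.\tag{9}$$

**Lemma A4.** *Fix any data and any $\theta_0\in[0,1]$ with $V^2\ge m/\log^{21}m$. Put*
$$\hat\beta=s\theta_0(1+\rho)-\frac{(z^2-1)(\hat\mu+3\hat\nu)}{3V^2}.$$
*If $T\ge zV+\hat\beta+\eta$, then $K_s(\theta_0)\le\alpha$. If $T\le zV+\hat\beta-\eta$, then $K_s(\theta_0)>\alpha$.*

*Proof.* The conditional mean of $T^*$ is
$$t^*=T-s\theta_0(1+\rho)-s^2\theta_0/n.$$
Expand (9) in the centered gamma variables. For $i,j\ge1$, the linear coefficients are $A_i-s\theta_0/n$ and $B_j-s\theta_0/n$. For index $0$, they are $-\theta_0(n+s)/n$ and $-\theta_0(m+s)/n$. The bilinear coefficients are $(h_{ij}-\theta_0)/n$.

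Thus $W=t^*-T^*$ has the form of Section A.3, with envelopes $1+E_i$ and $1+E'_j$. A gamma variable of shape $k$ has variance $k$ and third central moment $2k$. So
$$\sigma_W^2=V^2+O(1),\qquad\Gamma=-2\hat\mu-6\hat\nu+O(1).$$
Such a variable with coefficient $A$ contributes $1-(1+\omega^2A^2)^{-k}$ to (7). This is at least $ck\omega^2A^2$ for bounded $k$ and $\omega A$. Hence (7) holds with $\Omega=4\pi/\eta$.

Lemma A2 now gives $P^*(W\ge t_+)<\alpha<P^*(W\ge t_-)$ for
$$t_\pm=z\sigma_W+\frac{\Gamma(z^2-1)}{6\sigma_W^2}\pm\frac\eta2.$$
Since $K_s(\theta_0)=P^*(W\ge t^*)$, the lemma follows. $\square$

### A.5 Proof of Theorem 1

If $\theta<\theta_0$, replace each $X_i$ independently by $-\infty$ with probability $(\theta_0-\theta)/(1-\theta)$. The effect becomes $\theta_0$, no ties between the groups are created, and $K_s(\theta_0)$ cannot increase. We may therefore assume $\theta=\theta_0$.

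**Case 1: $v\ge\log^{-20}m$.** By Lemma A3, $\hat\beta=\beta_s+\tilde O(m^{-1/2})$, where
$$\beta_s=s\theta(1+\rho)-\frac{(z^2-1)(\mu+3\nu)}{3v}.$$
The terms in $z^2$ cancel in the difference
$$\beta_s-\beta_0=s\theta(1+\rho)+\gamma/2.$$
Up to negligible terms, Lemmas A4 and A3 give
$$P\{K_s(\theta)\le\alpha\}\le P(T\ge zV+\beta_s-2\eta)\le\alpha-\frac{\varphi(z)}\sigma\Big\{s\theta(1+\rho)+\frac{\gamma-\ell}2-3\eta\Big\}.\tag{10}$$
Take $\eta=\varepsilon^2/4$. By (2) and (4), the braces contain at least $\varepsilon^2/4$. Moreover, $\varphi(z)/\sigma\ge c\alpha/\sqrt m$, which is at least a fixed power of $1/m$. It therefore absorbs the negligible terms.

**Case 2: $v<\log^{-20}m$.** Under (c) with $s<1$, condition (2) forces $\rho>\varepsilon$. Then
$$\theta(1-\theta)=Ea^2+Eb^2+Ed^2\le v/\varepsilon+\sqrt v,$$
so this case does not occur for large $m$. Assume (a) or (b).

*Step 1: linearization.* Let $\bar E$ and $\bar E'$ be the averages of the weights with positive index. Put
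$$J=\sum_{i\ge1}a_iE_i,\qquad J'=\rho\sum_{j\ge1}b_jE'_j,\qquad Q=\frac1n\sum_{i,j\ge1}d_{ij}E_iE'_j.$$
By (9), $T^*=J+J'-\theta(E_0+\rho E'_0)+R$, where
$$R=(\bar E'-1)(J-\theta E_0)+(\bar E-1)(J'-\theta\rho E'_0)+Q-\theta E_0E'_0/n.$$
We bound $R$ under the joint law of data and weights.

The squared summands of $J$ and $J'$ add up to $2mv$, with an error $\tilde O(\sqrt m)$ in $L^p$. Those of $Q$ add up to $4\rho Ed^2$, with an error $\tilde O(m^{-1/2})$ in $L^p$. By part 2 of Lemma A1, $Ed^2\le\log^{-10}m$. Thus (5) gives
$$\|J\|_p+\|J'\|_p\le\frac{C\sqrt{pm}}{\log^{10}m},\qquad\|\bar E-1\|_p+\|\bar E'-1\|_p\le\frac{Cp^{3/2}}{\sqrt m},\qquad\|Q\|_p\le\frac{Cp}{\log^5m}.$$
With $\delta=1/\log m$, it follows that $P(|R|>\delta)$ is negligible. By Markov's inequality, $P^*(|R|>\delta)$ is negligible outside a set of data of negligible probability.

*Step 2: the spare prior weight.* In law, $E_0+\rho E'_0=E+H$, where $E$ is unit exponential and $H\ge0$ is independent of $E$. Under (a), $H$ is a gamma variable of shape $s-1$ plus $\rho E'_0$. Under (b), it is a gamma variable of shape $2s-1$. In both cases
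$$\operatorname{Var}H\le EH=s(1+\rho)-1,\qquad EH\ge\varepsilon.$$
The Paley-Zygmund inequality gives $P(H\ge\varepsilon/2)\ge\varepsilon/8$.

Let $\Psi$ and $f$ be the conditional distribution function and density of $Z=J+J'-\theta E$. By Step 1, outside the exceptional set and up to a negligible term,
$$K_s(\theta)\ge P^*(Z\le\theta H-\delta).\tag{11}$$
The variables $a_i$ and $\rho b_j$ are independent, centered and at least $-\theta$. By (VT), $\Psi(0)$ is a valid p-value.

*Step 3: a strict gain.* The density $f$ is log-concave and at most $1/\theta$. Its variance is at most $2m+1$. If $\Psi(0)>0.45$, then (11) gives $K_s(\theta)>0.44>\alpha$.

Suppose $\Psi(0)\le0.45$, and put $y=\varepsilon^2/4$. Then $\Psi(y)\le0.7$. Since $f/(1-\Psi)$ is nondecreasing, $f\le2f(0)$ on $(-\infty,0]$ and $f\ge0.3f(0)$ on $[0,y]$. As $\theta H-\delta\ge y$ when $H\ge\varepsilon/2$,
$$P^*(Z\le\theta H-\delta)\ge\Psi(0)-2\delta f(0)+\frac\varepsilon8\cdot0.3\,yf(0)\ge\Psi(0)+cf(0).$$
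Next, $f/\Psi$ is nonincreasing, and its integral between the $0.45$- and $0.55$-quantiles is $\log(11/9)$. By Chebyshev's inequality these quantiles are at most $3\sqrt{2m+1}$ apart. Hence $f(0)\ge c\Psi(0)/\sqrt m$.

Up to negligible terms, $K_s(\theta)\le\alpha$ therefore implies $\Psi(0)\le\alpha/(1+c/\sqrt m)$. By (VT), the rejection probability is at most $\alpha/(1+c/\sqrt m)$ plus a negligible term. This is at most $\alpha$, because $\alpha\ge m^{-1/\varepsilon}$. $\square$

### A.6 Proof of Theorem 2

Here $a=\pm\frac12$ and $b=d=0$. So $\sigma=\sqrt m/2$, $\ \mu=\nu=0$ and $\ell=1$. The variable $T+m/2$ is binomial$(m,\frac12)$.

Along even $m$, the numbers $z\sigma$ tend to infinity with increments tending to zero. So for infinitely many even $m$ there is an integer
$$t\in\big[z\sigma+\tfrac12-\tfrac\varepsilon4,\ z\sigma+\tfrac12-\tfrac\varepsilon8\big].$$
Take $\eta=\varepsilon/16$. Lemma A2 with $W=T$ and $\Omega=2\pi/(1+\eta)$ gives
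$$P(T\ge t)=P(T>t-1)\ge\alpha+\frac{\varphi(z)}\sigma\Big\{\frac\varepsilon8-\eta-o(1)\Big\}.$$
It remains to check that each test rejects on $\{T\ge t\}$, apart from an event of negligible probability.

By Lemmas A3 and A4, the Dirichlet test rejects once $T\ge z\sigma+(1-\varepsilon)/2+\eta+o(1)$. This threshold is below $t$.

For the other two tests, both variance estimators equal $\hat\theta(1-\hat\theta)/(m-1)$, and the Satterthwaite degrees of freedom equal $m-1$. Both tests thus have threshold $z\sigma+o(1)$ for $T$. The two-sided statement follows by symmetry. $\square$

### A.7 Remaining Proofs

*Proposition 3.* In (i), $v$ is bounded below, as at the start of Case 2. By Lemma A3, the threshold equals $zV+\beta_0+\frac12+\varepsilon+\tilde O(m^{-1/2})$. Apply that lemma with $\beta=\beta_0+\frac12+\frac\varepsilon2$ and $\eta=\varepsilon/4$, using $\ell\le1$.

In (ii), inequality (10) holds unchanged. By the last part of Lemma A1, for $s=2$ its braces contain at least $\theta\rho-3\eta\ge\varepsilon^2/4$. $\square$

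*Proposition 4.* Write $V_0$ for $V$ at $\theta_0=\hat\theta$. Then
$$V_0=m\hat\sigma_{DL}+O(m^{-1/2}),\qquad V^2=V_0^2+(1+\rho)T^2/m.$$
Since $V_0^2\le2m\hat\theta(1-\hat\theta)$, the assumption keeps $\hat\theta$ away from $0$ and $1$.

Take $\theta_0=\hat\theta-(zV_0\pm C)/m$ with a large constant $C$. For large $m$, these values lie in $[0,1]$ and $V=V_0+o(1)$. The bound on $|\hat\beta|$ does not depend on $C$. By Lemma A4, $K_s(\theta_0)\le\alpha$ for the upper sign and $K_s(\theta_0)>\alpha$ for the lower sign. So $\theta_L$ lies between the two values. Small $m$ is covered by enlarging $C$, and $\theta_U$ is treated symmetrically. $\square$

*Corollary 5.* The event $\theta<\theta_L$ implies $K_1(\theta)\le\alpha$. If $\theta<\varepsilon$, the rounded lower limit can exceed $\theta$ only if $K_1(\varepsilon)\le\alpha$. Theorem 1 bounds both probabilities. The upper limit is treated symmetrically. $\square$

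*Proposition 6.* Define mixtures of uniform laws as follows.

- $F_m$ puts mass $m^{-3/4}$ on $(0,1)$, mass $m^{-5/4}$ on $(4,5)$, and the rest on $(-2,-1)$.
- $G_m$ puts mass $m^{-3/4}$ on $(0,1)$ and the rest on $(2,3)$.

Then $1-\theta\sim m^{-5/4}$. With probability tending to one, no observation lies in $(4,5)$, each group has at most $2m^{1/4}$ observations in $(0,1)$, and the number $I$ of pairs with $X_i>Y_j$ is positive. On this event $1-\hat\theta=I/m^2\le4m^{-3/2}$, so $\hat\theta>\theta$.

By its definition, $\hat\sigma_N^2$ is at most the sum of the squared centered placements divided by $m^2(m-1)^2$. Each observation lies in at most $2m^{1/4}$ inversions, so that sum is at most $4m^{1/4}I$. Therefore
$$\frac{\hat\sigma_N^2}{\hat\theta(1-\hat\theta)}=O(m^{-7/4}).$$
At $\theta_0=\theta$ this gives $C^2\ge c\sqrt m\to\infty$. $\square$
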